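\documentclass[10pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\ot}{\otimes}
\newcommand{\Om}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[para]{Lemma}
\newtheorem{Proposition}[para]{Proposition}

\title{The braidings of twisted K\"ahler differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Karoubi and Su\'arez \'Alvarez \cite{KS} attach to a commutative algebra $A$ with an endomorphism $\alpha$ a differential graded algebra $\Om^\bullet_\alpha A$, governed by the rule
\[
da\,b=\alpha(b)\,da .
\]
It generalizes the $q$-calculus that Karoubi applied to algebraic topology \cite{Karoubi}. Their main theorem provides a braiding $R_\alpha$ of $\Om^\bullet_\alpha A$ extending the flip of $A\ot A$, and asserts that no other such braiding depends functorially on $(A,\alpha)$. This does not say which braidings a given pair has. Nor does it cover the category of automorphisms, where the representations of braid groups arise: there $R_\alpha^{-1}$ is a second solution.

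Here we remove the hypothesis of functoriality. For every geometrically integral algebra $A$ over a field and every endomorphism $\alpha\neq1$, we determine \emph{all} the braidings of $\Om^\bullet_\alpha A$ which extend the flip. No finiteness or smoothness is assumed, and the characteristic is arbitrary. Up to inversion, the braidings correspond bijectively to certain splittings of the differential into three parts. If $A$ is smooth and the fixed points of $\alpha$ are isolated, one finds only $R_\alpha$ and, when $\alpha$ is bijective, its inverse. In general there are new ones: the plane with the automorphism $(x,t)\mapsto(qx,t)$, $q\neq0,1$, has exactly six braidings. Examples show that neither integrality nor the condition $\alpha\ne1$ can be omitted. We also show, over any ground ring, that the uniqueness theorem of \cite{KS} holds without the Yang--Baxter equation, and we find its counterpart for automorphisms.

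We know of no earlier classification of this kind. The axioms for a braiding are essentially those of Baez \cite{Baez}, and the module $\Om^1_\alpha A$ is studied in \cite{Andre,LSQ}. We borrow two ideas. One is to view a braiding as a twisted tensor product and to extend it from functions to forms by differentiating, as \v Cap, Schichl and Van\v zura \cite{CSV} do for universal forms. The other is to produce new braidings by a Drinfeld twist, as in \cite{Resh}; our twist is a twistor in the sense of \cite{LPV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities and statement of the theorems}

\para Algebras and tensor products are over a commutative ring $k$, and $\tau$ is the flip with the usual Koszul sign. Let $\alpha$ be an endomorphism of a commutative algebra $A$. We write $\Om=\Om^\bullet_\alpha A$ for the quotient of the algebra of universal differential forms by the differential ideal generated by the elements $da\,b-\alpha(b)\,da$. The map $\alpha$ extends to an endomorphism of $\Om$. We put
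\[
M=\Om^1,\qquad \delta a=\alpha(a)-a,\qquad S=\{\alpha^i:i\geq0\}\subset\operatorname{End}(A).
\]
Since $\delta$ is a twisted derivation, there is a left $A$-linear map $\iota:M\to A$ with $\iota(da)=\delta a$. Its image is the ideal $J$ of the fixed locus of $\alpha$; we call its kernel $K$. For $m,n\in M$ and $a\in A$ we have
\begin{gather}
\iota(m)\,n=\iota(n)\,m,\label{sym}\\
da\;m=-\alpha(m)\,da,\label{anti}\\
\alpha(m)-m-d\iota(m)\in JM.\label{homot}
\end{gather}
The first relation comes from $d(ab)=d(ba)$, and the second from differentiating the defining relation. For $m=a\,db$, the element in \eqref{homot} is $\delta a\;d\alpha b-da\;\delta b$. By \eqref{sym} we have $JK=0$, and hence $K\Om J=0$.

\para Let $\mu$ be the product of $\Om$. A \emph{weak braiding} is a map of complexes $R:\Om\ot\Om\to\Om\ot\Om$ which equals $\tau$ on $A\ot A$, on $1\ot\Om$ and on $\Om\ot1$, and which satisfies
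\begin{equation}\label{axioms}
\mu_{12}R_{23}R_{12}=R\mu_{23},\qquad \mu_{23}R_{12}R_{23}=R\mu_{12},\qquad \mu R=\mu .
\end{equation}
Subscripts indicate the factors on which a map acts. We call $R$ a \emph{braiding} if moreover
\begin{equation}\label{YB}
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}.
\end{equation}
Our braidings are thus the braidings of differential graded algebras of \cite{KS} which extend the flip. The inverse of a bijective braiding is a braiding.

\para\label{principle} By the universal property, a right action of $A$ on a complex, by maps of degree zero, extends in exactly one way to a differential graded action of the universal forms, namely by
\[
\xi\,db=(-1)^{|\xi|}\bigl(d(\xi b)-(d\xi)b\bigr).
\]
The same formula shows that an $A$-linear map of complexes between differential graded $\Om$-modules is $\Om$-linear. Both remarks also hold for left modules.

\para A \emph{weighted complex} is a complex $V$ with a decomposition $V=\bigoplus_{s\in S}V_s$ into graded submodules such that $dV_s\subset V_s+V_{\alpha s}$. For $x\in V_s$, let $d_+x$ be the component of $dx$ of weight $\alpha s$. Morphisms are maps of complexes which preserve weights, and in a tensor product weights are multiplied. We let $A$ act on $\Om\ot V$ on the right by
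\begin{equation}\label{action}
(\phi\ot x)\,b=\phi\,s(b)\ot x\qquad(x\in V_s).
\end{equation}

\begin{Lemma}\label{beta}
There is a unique right $A$-linear map of complexes $\beta_V:V\ot\Om\to\Om\ot V$ such that $\beta_V(x\ot1)=1\ot x$. It is natural in $V$, it equals $\tau$ if $V=V_1$, and
\begin{gather}
\beta_{V\ot W}=(\beta_V)_{12}(\beta_W)_{23},\qquad
\beta_V\,\mu_{23}=\mu_{12}(\beta_V)_{23}(\beta_V)_{12},\label{hex}\\
\beta_V(x\ot m)=(-1)^{|x|}\bigl(s(m)\ot x-s(\iota m)\ot d_+x\bigr),\label{betaone}\\
\beta_V(x\ot\phi)\equiv(-1)^{|x||\phi|}s(\phi)\ot x \pmod{J\Om^{<|\phi|}\ot V}\label{triang}
\end{gather}
for $x\in V_s$, $m\in M$ and $\phi\in\Om$. In particular, $\beta_V$ is bijective if $\alpha$ is.
\end{Lemma}

\begin{proof}
Extend \eqref{action} to the universal forms. The resulting action commutes with left multiplication by $\Om$, and
\[
(1\ot x)\,db=(-1)^{|x|}\bigl(s(db)\ot x-s(\delta b)\ot d_+x\bigr).
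\]
On both terms, the right action of $c\in A$ is left multiplication by $s\alpha(c)$. Hence $db\,c-\alpha(c)\,db$ acts as zero, and the action descends to $\Om$. Put $\beta_V(x\ot\phi)=(1\ot x)\phi$. Then \eqref{betaone} and the second part of \eqref{hex} hold, and together they give \eqref{triang} by induction. Uniqueness follows from \ref{principle}. It implies naturality, the assertion about $\tau$ and the first part of \eqref{hex}.
\end{proof}

\para\label{splitting} A \emph{splitting} $\Sigma$ is a decomposition of left $A$-modules $M=M_0\oplus M_1\oplus M_2$ with the following properties.
\begin{itemize}
\item[(S1)] $M_0$ and $M_2$ are contained in $K$, and $M_2=0$ unless $\alpha$ is bijective.
\item[(S2)] The algebra $\Om$ has an $S\times S$-grading in which $A$ and $M_0$ have weight $(1,1)$, $M_1$ has weight $(\alpha,1)$ and $M_2$ has weight $(1,\alpha)$, and $d\Om_{s,t}\subset\Om_{s,t}+\Om_{\alpha s,t}+\Om_{s,\alpha t}$.
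\item[(S3)] If $\alpha^2\neq\alpha$, then $\alpha(M_i)\subset M_i$ for each $i$.
\end{itemize}
The algebra $\Om$ is the quotient of $T_AM$ by relations of degree two. So when $1,\alpha,\alpha^2$ are distinct, (S2) just says that counting the factors from each $M_i$ makes $\Om$ a triple complex.

We call the two components of the weight $u$ and $v$. They give two weighted complexes $\Om_u$ and $\Om_v$, and so two endomorphisms $\beta^u$ and $\beta^v$ of $\Om\ot\Om$. The map $\Phi=\tau\beta^v$ is the identity if $M_2=0$, and is bijective in all cases. We define
\[
R_\Sigma=\Phi^{-1}\beta^u\,\Phi .
\]
For the \emph{trivial splitting} $M=M_1$, Lemma \ref{beta} identifies $R_\Sigma$ with the braiding $R_\alpha$ of \cite{KS}, which satisfies $R_\alpha(\w\ot b)=\alpha^{|\w|}(b)\ot\w$.

\para Our results are the following. The hypothesis of the first holds for every geometrically integral algebra.

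\begin{Theorem}\label{main}
Let $k$ be a field, let $A$ be a commutative algebra such that $A\ot A$ is a domain, and let $\alpha\neq1$ be an endomorphism of $A$.
\begin{itemize}
\item[\rm(i)] If $\alpha$ is not bijective, then $\Sigma\mapsto R_\Sigma$ is a bijection from the splittings onto the braidings of $\Om^\bullet_\alpha A$.
\item[\rm(ii)] If $\alpha$ is bijective, then $(\Sigma,\varepsilon)\mapsto R_\Sigma^{\,\varepsilon}$ is a bijection from the pairs formed by a splitting and a sign $\varepsilon=\pm1$ onto the braidings of $\Om^\bullet_\alpha A$.
\item[\rm(iii)] If $\Om^1_\alpha A$ is torsion-free, then the only weak braidings are $R_\alpha$ and, for $\alpha$ bijective, $R_\alpha^{-1}$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{functorial}
Let $k$ be any commutative ring. On the category of all pairs $(A,\alpha)$, the only functorial weak braiding is $R_\alpha$. On the category of pairs with $\alpha$ bijective, the functorial weak braidings are the braidings $eR_\alpha+(1-e)R_\alpha^{-1}$, where $e\in k$ is idempotent.
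\end{Theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness}

\para\label{B} Let $R$ be a weak braiding. The product $(\mu\ot\mu)R_{23}$ makes $B=\Om\ot\Om$ a differential graded algebra, the twisted tensor product of \cite{CSV}. With $\phi'=\phi\ot1$ and $\w''=1\ot\w$, we have
\[
\phi'\w''=\phi\ot\w,\qquad \w''\phi'=R(\w\ot\phi).
\]
Applying \ref{principle} to $B$, we see that $R$ is determined by its restriction to $\Om\ot A$, and also by its restriction to $A\ot\Om$.

The algebra $B^0=A\ot A$ is commutative, so the left and right multiplications by $A'$ and $A''$ all commute. Differentiating $a''b'=b'a''$ gives $[da'',b']=[db',a'']$, whence
\[
b_0'\,[(a_0\,da)'',b']=a_0''\,[(b_0\,db)',a''].
\]
The left side depends only on the class $n=a_0\,da\in M$, and is $A''$-linear in it on both sides. The right side has the same property for $m=b_0\,db$ and $A'$. So there is a map $\kappa:M\ot M\to B^1$, compatible with the four actions of $A$, such that
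\begin{equation}\label{kappa}
\kappa(db\ot n)=[n'',b'],\qquad \kappa(m\ot da)=[m',a''],\qquad \mu\kappa(m\ot n)=\iota(m)\,n .
\end{equation}
The last equality follows from $\mu R=\mu$. Every $\xi\in\im\kappa$ satisfies
\begin{equation}\label{sesq}
\xi\,c'=(\alpha c)'\xi,\qquad \xi\,c''=(\alpha c)''\xi\qquad(c\in A).
\end{equation}

\para\label{extreme} Write $B^1=P\oplus Q$, with $P=M\ot A$ and $Q=A\ot M$, and accordingly $\kappa=\kappa_P+\kappa_Q$. We view $P$ and $Q$ as modules over their tensor factor $A$. Let $\rho(b)$ be right multiplication by $b'$ on $B^1/P=Q$, and let $\lambda(a)$ be left multiplication by $a''$ on $B^1/Q=P$. Then
\[
\rho(b)(1\ot n)=b\ot n+\kappa_Q(db\ot n),\qquad \lambda(a)(m\ot1)=m\ot a-\kappa_P(m\ot da),
\]
and \eqref{sesq} gives
\begin{equation}\label{quad}
(\rho(c)-\alpha c)(\rho(b)-b)=0,\qquad(\lambda(\alpha c)-c)(\lambda(a)-a)=0 .
\end{equation}

Two cases can be settled at once by \ref{B}. If $\kappa(m\ot n)=\iota m\ot n$, then $n''b'=(\alpha b)'n''$; so $R$ agrees with $R_\alpha$ on $\Om\ot A$, and $R=R_\alpha$. If $\alpha$ is bijective and $\kappa(m\ot n)=m\ot\alpha^{-1}\iota n$, then $a''m'=m'(\alpha^{-1}a)''$; so $R$ agrees with $R_\alpha^{-1}$ on $A\ot\Om$, and $R=R_\alpha^{-1}$.

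\para \textbf{Proof of Theorem \ref{functorial}.} The maps in the statement are functorial braidings, since $R_\alpha$ is one. Conversely, let $R$ be a functorial weak braiding. Take $A=k[x_i,y_i,z_i]$, with $\alpha$ raising indices by one, where $i\in\mathbb N$ for the first category and $i\in\mathbb Z$ for the second. The differentials of the variables generate $M$. Their images under $\iota$ form a regular sequence, whose syzygies already hold in $M$ by \eqref{sym}. Thus $\iota$ is injective, and embeds $P$ and $Q$ in $A\ot A$.

By functoriality, the two components of $\kappa(dy_0\ot dx_0)$ become polynomials $p(y,x)$ and $q(y,x)$ in the variables $x_i',x_i'',y_i',y_i''$ alone. The relation $\delta z_0\,dy_0=\delta y_0\,dz_0$ gives $\delta z_0'\,p(y,x)=\delta y_0'\,p(z,x)$. Comparing coefficients of $z_1'$, we get $p(y,x)=\delta y_0'\,p_0(x)$. Likewise $q(y,x)=\delta y_0'\,q_0(x)$. Next, the relation $dx_1\,\delta z_0=dz_1\,\delta x_0$ gives
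\[
p_0(\alpha x)\,\delta z_0''=p_0(\alpha z)\,\delta x_0'',\qquad
q_0(\alpha x)\,\delta z_1''=q_0(\alpha z)\,\delta x_1''.
\]
Hence $p_0(\alpha x)=\bar e\,\delta x_0''$ and $q_0(\alpha x)=e\,\delta x_1''$, with $e,\bar e\in k$. In the first category $p_0(\alpha x)$ cannot involve $x_0''$, so $\bar e=0$. By functoriality we have, for every pair,
\[
\kappa(m\ot n)=e\,\iota m\ot n+\bar e\,m\ot\alpha^{-1}\iota n ,
\]
the second term being absent in the first category. Now \eqref{kappa} gives $e+\bar e=1$, and \eqref{quad} gives $e^2=e$. We conclude by applying \ref{extreme} over $ek$ and over $(1-e)k$.\qed

\para From now on the hypotheses of Theorem \ref{main} are in force. Let $F$ be the field of fractions of $A$; then $F\ot F$ is a domain. Since $J\neq0$, the module $M$ has rank one and $K$ is its torsion submodule. So a left $A$-linear idempotent $p$ of $M$ satisfies $\iota p=0$ or $\iota p=\iota$. We shall use Dedekind's lemma in the following form: if $\sum_s s(b)\ot x_s=0$ for all $b\in A$, where the $s$ are distinct endomorphisms of $A$, then all the $x_s$ vanish.

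Fix $b_0$ with $\delta b_0\neq0$. By \eqref{quad}, the operators
\[
f=(\rho(b_0)-b_0)/\delta b_0\ \text{ on }F\ot M,\qquad
g=(\alpha b_0-\lambda(\alpha b_0))/\delta b_0\ \text{ on }M\ot F
\]
are idempotent, and
\begin{equation}\label{fg}
\rho(b)=b+\delta b\,f,\qquad \lambda(a)=a\ \text{ on }\Ker g,\qquad\lambda(\alpha a)=a\ \text{ on }\im g .
\end{equation}
The operator $f$ commutes with the right action of $A$ on $M$, and $g$ with the left action.

\begin{Lemma}\label{constant}
If $R$ is a braiding, then $f$ and $g$ come from endomorphisms of $M$. If $R$ is a weak braiding and $K=0$, then $g$ is $0$ or $1$.
\end{Lemma}

\begin{proof}
Let $f_1$ and $f_2$ be the two extensions of $f$ to $F\ot F\ot M$. Evaluate \eqref{YB} on $n\ot b\ot c$ and take the component in $A\ot A\ot M$. The result says that $\rho(c)$, with coefficients in the first factor, commutes with $\rho(b)$, with coefficients in the second. Thus $f_1f_2=f_2f_1$.

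The idempotent $f_1(1-f_2)$ vanishes modulo the kernel $\mathfrak m$ of the product $F\ot F\to F$. Its image $N$ is therefore a projective $F\ot F$-module with $N=\mathfrak mN$. Projective modules over a local ring are free \cite{Kap}, so $N_{\mathfrak m}=0$. As $N$ is torsion-free, $N=0$. By symmetry $f_1=f_1f_2=f_2$, which means that the matrix coefficients of $f$ in a $k$-basis of $M$ lie in $k$. The argument for $g$ is the same, starting from $a\ot c\ot m$.

If $K=0$, then $M\ot F\cong J\ot F$ is an ideal of the domain $A\ot F$, and is indecomposable.
\end{proof}

\begin{Lemma}\label{bijective}
In either case of Lemma \ref{constant}, if $g\neq0$ then $\alpha$ is bijective.
\end{Lemma}

\begin{proof}
Injectivity follows from \eqref{fg}. Suppose that $\alpha$ is not surjective, so that $\alpha^2\neq1$. Put $j=\delta b_0$. By \eqref{sym}, $j\alpha(j)\,mn=\iota(m)\,\alpha(\iota n)\,db_0\,db_0$ for all $m,n\in M$. Applied to $da\,db_0+d\alpha b_0\,da=0$, this gives $\alpha(j)(\alpha^2a-a)\,db_0\,db_0=0$. Hence $\Om^2$ is a torsion module.

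Let $U=A\e_0\oplus A\e_1$ be the complex of free $A$-modules with $|\e_i|=i$ and $d\e_0=\e_1$. We write $\underline a$ for scalar multiplication by $a$. The rules
\[
a\cdot\e_0=\underline{\alpha a}\,\e_0,\qquad a\cdot\e_1=\underline a\,\e_1,\qquad n\cdot\e_0=\underline{\iota n}\,\e_1
\]
define a differential graded left action of $\Om$ which commutes with the scalars. So $C=B\ot_{\Om''}U=\Om\ot U$ is a differential graded left $B$-module, with
\[
C^1=(M\ot A)\e_0\oplus(A\ot A)\e_1,\qquad C^2=(\Om^2\ot A)\e_0\oplus(M\ot A)\e_1 .
\]
On $(M\ot A)\e_1$ the element $a''$ acts by $\lambda(a)$.

Put $N=K$ if $\iota g=\iota$, and $N=\Ker g$ if $\iota g=0$. Then $N\neq M=N+\im g$, and $\lambda$ induces an action on $(M/N)\ot A$ for which $\lambda(\alpha a)=\underline a$. Let $\chi:C^2\to(M/N)\ot A$ be the class of the coefficient of $\e_1$. We claim that $\chi(a''\xi)=\lambda(a)\chi(\xi)$. It suffices to see that, for $\phi\in\Om^2$, the component of $a''\phi'$ in $M\ot M$ lies in $N\ot M$. If $\iota g=\iota$, this holds because $\phi$ is torsion and $a''$ commutes with $A'$. If $\iota g=0$, then $K\neq0$, so $R$ is a braiding and $\kappa_Q(m\ot n)=\iota m\ot fn$. Thus $a''m'\in P+J\ot M$. Using this twice gives $a''\phi'\in\Om^2\ot A+J\Om\ot\Om$, and $JM\subset\Ker g$. The claim follows.

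Let $W$ be the set of $\xi\in C^1$ such that $(\alpha a)''\xi=\underline{\alpha a}\,\xi$ for all $a$. It is stable under $A'$ and $A''$, and it contains $(\im\kappa)\e_0$ by \eqref{sesq}. For $\xi\in W$ we have
\[
\chi\bigl((d\alpha b_0)''\xi\bigr)=\chi\bigl(\underline{\alpha b_0}\,d\xi-(\alpha b_0)''d\xi\bigr)=\underline j\,\chi(d\xi).
\]
Let the relation $d\alpha b_0\;c=\alpha(c)\,d\alpha b_0$ act on $\xi$, apply $\chi$ and cancel $j$. We obtain
\[
\chi(d\eta)=0,\qquad\text{where }\eta=c''\xi-\underline c\,\xi=x\e_0+y\e_1 .
\]
In other words, $x\equiv(d\ot1)y$ modulo $N\ot A$.

Take $\xi=\kappa(m\ot d\alpha b_0)\e_0$, with $m\in\im g$ and $m\notin N$. Then $y=0$. Indeed, if $\iota g=0$, then $m$ is torsion, and therefore so is $y\in A\ot A$. If $\iota g=\iota$, we replace $\xi$ by $b_0'\xi$ and find $\chi(db_0'\,\eta)=0$, that is, $(j\ot1)y=0$. It follows that $x\in N\ot A$. But $\kappa_P(m\ot d\alpha b_0)=m\ot j$ by \eqref{fg}, so
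\[
x=\underline{\alpha j}\,\bigl((1\ot\alpha)\lambda(c)(m\ot1)-m\ot c\bigr).
\]
Hence $m\ot c\in M\ot\alpha(A)+N\ot A$, and $c\in\alpha(A)$. As $c$ was arbitrary, this is a contradiction.
\end{proof}

\para\label{sign} In either case of Lemma \ref{constant}, $f$ also commutes with the left action of $A$ on $M$. This is clear if $\alpha$ is bijective, and otherwise it holds because $\kappa_Q=\kappa$. If $K=0$, it follows as for $g$ that $f$ is $0$ or $1$. So in both cases $f$ and $g$ are idempotent bimodule endomorphisms of $M$, and
\begin{gather}
\kappa(m\ot n)=\iota m\ot fn+gm\ot\alpha^{-1}\iota n,\notag\\
R(n\ot b)=b\ot n+\delta b\ot fn+g(db)\ot\alpha^{-1}\iota n,\label{Rnb}\\
R(a\ot m)=(1-g)m\ot a+gm\ot\alpha^{-1}a-\iota m\ot f(da).\label{Ram}
\end{gather}
The terms containing $\alpha^{-1}$ are absent if $g=0$. Applying $\iota$ to the last equality of \eqref{kappa}, we see that exactly one of $\iota f$ and $\iota g$ equals $\iota$, the other being zero. We call $R$ \emph{positive} if $\iota f=\iota$, and \emph{negative} otherwise. When $K=0$ these are the two cases of \ref{extreme}, which proves Theorem \ref{main}(iii).

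\para\label{mirror} Suppose that $\alpha$ is bijective. By \eqref{Rnb} and \eqref{Ram}, every braiding preserves $K\ot A+A\ot K$. Modulo this subspace, the positive ones are those with $R(n\ot b)\equiv\alpha b\ot n$, and the negative ones those with $R(\alpha b\ot n)\equiv n\ot b$. Hence inversion reverses the sign of a bijective braiding. The graded opposite algebra of $\Om$ is $\Om^\bullet_{\alpha^{-1}}A$, and the \emph{mirror image} $\tau R\tau$ of a braiding $R$ is a braiding of it, again of the opposite sign.

\begin{Proposition}\label{key}
A positive braiding $R$ is determined by $f$ and $g$. These satisfy $fg=gf=g$, and
\[
M_0=\Ker f,\qquad M_1=\im(f-g),\qquad M_2=\im g
\]
is a splitting.
\end{Proposition}

Condition (S1) is already known. The proof of the other assertions occupies the rest of this section.

\para\label{weight} Let $T=0$ if $g=0$, and let $T$ be the torsion submodule of $\Om$ otherwise. Then $T\ot\Om$ and $\Om\ot T$ are differential ideals of $B$. To see this we may assume $g\neq0$, so that $\alpha$ is bijective. The space $T\ot\Om$ consists of the elements killed on the left by some $b'\neq0$, so it is a right ideal. For $\xi\in B^1$, the commutator $\eta=[\xi,b']$ satisfies $\eta b'=(\alpha b)'\eta$; this is clear for $\xi\in P$, and follows from \eqref{sesq} for $\xi\in Q$. Thus $(b\,\alpha b)'\xi\in B^1b'$, and $T\ot\Om$ is also a left ideal. It is stable under $d$, because $b'\zeta=0$ implies $b'd\zeta=-db'\zeta$. For $\Om\ot T$ we use the mirror image.

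Give $A$ and $\Ker f$ the weight $w=1$, and $\im f$ the weight $w=\alpha$. Let $\w$ be a product of such elements, and let $s$ be the product of their weights. By \eqref{Rnb},
\begin{equation}\label{move}
\w''b'\equiv s(b)\ot\w\pmod{T\ot\Om}.
\end{equation}
As $T^0=0$, this is an equality on the components in $A\ot\Om$. By Dedekind's lemma, $w$ is therefore an $S$-grading of $\Om$. Differentiating \eqref{move}, we get
\[
(-1)^{|\w|}\w''db'\equiv s(db)\ot\w+\sum_{t\in S}(sb-tb)\ot(d\w)_t .
\]
Comparing the components of $\w''(db\,c)'$ and $\w''(\alpha(c)\,db)'$ in $A\ot\Om$ now gives
\[
\sum_t(sb-tb)(tc-s\alpha c)\ot(d\w)_t=0 .
\]
Since $A$ is a domain, $(d\w)_t=0$ unless $t\in\{s,\alpha s\}$. So we have a weighted complex $\Om_w$, and with it a map $\beta^w$.

Finally, \emph{$R$ preserves the total weight $w$.} Indeed, for $\xi\in\Om\ot\Om$ of total weight $s$, we have $R_{12}R_{23}(\xi\ot b)\equiv s(b)\ot\xi$ modulo $T\ot\Om\ot\Om$. Equation \eqref{YB} then gives $\sum_tt(b)\ot(R\xi)_t=s(b)\ot R\xi$, and Dedekind's lemma applies.

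\para Suppose that $g=0$. Then \eqref{move} is an equality, so $R=\beta^w$ by Lemma \ref{beta}, and (S2) holds with $u=w$. Let $0\neq n\in\im f$, and let $m\in M$ be homogeneous. By \eqref{betaone}, the component of $R(n\ot m)$ in $M\ot M$ is $-\alpha m\ot n$, and it must have weight $\alpha\,w(m)$. If $\alpha^2\neq\alpha$, it follows that $\alpha m$ has the same weight as $m$. This is (S3), and the proposition is proved in this case.

\para\label{stable} From here on $g\neq0$, so $\alpha$ is bijective. Since $R$ preserves $w$, formula \eqref{Ram} shows that $g$ commutes with $f$, and \eqref{Rnb} shows that $\im g\subset\im f$. Thus $fg=gf=g$. We now prove (S3).

Fix $a$ with $\delta a\ne0$, and put $h=a-\alpha^{-1}a$ and $h_1=h-\alpha^{-1}h$. Modulo $\Om\ot T$ we have $da''b'\equiv\alpha b\ot da+g(db)\ot h$. Differentiating, and then using \eqref{Ram} and $KJ=0$, we find
\begin{align}
da''db'&\equiv-d\alpha b\ot da+g(db)\ot dh-d(g\,db)\ot h,\label{dadb}\\
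da''(c\,db)'&\equiv(\alpha c)'da''db'+g(dc)\,db\ot h-g(dc)\,g(db)\ot h_1 .\label{dacdb}
\end{align}
Hence, for every $m\in M$, the component of $R(da\ot m)$ in $M\ot M$ is sent by $1\ot\iota$ to
\begin{equation}\label{oneone}
-\alpha m\ot\delta a+gm\ot\delta h .
\end{equation}
The same is true of $R(f(da)\ot m)$, because $da-f(da)\in T$. If $m$ is homogeneous, conservation of weight shows that \eqref{oneone} has weight $w(m)$, since $\iota$ kills $\Ker f$. Thus $\alpha$ commutes with $f$.

Next evaluate \eqref{YB} on $da\ot b\ot m$, take the component in $M\ot A\ot M$, and apply $\iota$ to the last factor. By \eqref{Rnb}, \eqref{Ram} and \eqref{oneone}, the left and right sides give respectively
\begin{align*}
&-\alpha m\ot\alpha b\ot\delta a+gm\ot b\ot\delta h+g\alpha m\ot\delta b\ot\delta a,\\
&-\alpha m\ot\alpha b\ot\delta a+gm\ot b\ot\delta h+\alpha gm\ot\delta b\ot\delta a+g(d\iota m)\ot\delta b\ot\delta h .
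\end{align*}
Therefore
\[
(g\alpha-\alpha g)m\ot\delta a=g(d\iota m)\ot\delta h .
\]
If $m\in\im g$, then $\iota m=0$, so $\alpha m\in\im g$. If $m\in\Ker g$, then $g(d\iota m)=g\alpha m$ by \eqref{homot}, because $g(JM)=0$. As $\delta a-\delta h=\alpha^{-1}\delta a\neq0$, we get $g\alpha m=0$. So $\alpha$ commutes with $g$, and (S3) holds.

\para\label{annihilate} We claim that
\begin{equation}\label{ann}
g(dJ)=0,\qquad J\,dM_2=0 .
\end{equation}
The first equality follows from \eqref{homot} and (S3), since $J=\iota(M_1)$. For $x\in M_2$, the same two facts give $\alpha x-x\in JM\cap M_2=0$. So, by \eqref{anti}, $x$ anticommutes with $M$.

Now put $x=g(dc)=g(d\alpha c)$. Compute the component in $\Om^2\ot A$ of $da''db'c'$ from \eqref{dadb}, and that of the equal element $da''(\alpha(c)\,db)'$ from \eqref{dacdb}. After cancelling the term $-\alpha^2(c)\,d(g\,db)\ot h$, we are left with
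\[
-d\alpha b\;x\ot h+g(db)\,x\ot h_1=x\,db\ot h-x\,g(db)\ot h_1 .
\]
Hence $x\,d\delta b=0$. The elements $x$ generate $M_2$, the elements $\delta b$ generate $J$, and $M_2J=0$. So $M_2\,dJ=0=dJ\,M_2$, and differentiating $JM_2=0$ completes the proof of \eqref{ann}.

By \eqref{Rnb} and \eqref{ann}, we have $\w''j'=(sj)'\w''$ whenever $j\in J$ and $w(\w)=s$. Since $\alpha J=J$, this gives $J'B=BJ'$. It follows that
\[
\mathfrak b=\{\xi\in B: J'\xi=0=J'd\xi\}
\]
is a differential ideal of $B$. It contains $M_2'$ by \eqref{ann}, so \eqref{move} also holds modulo $\mathfrak b$. Then $R$ and $\beta^w$ induce right $A$-linear maps of complexes $\Om\ot\Om\to B/\mathfrak b$ which agree on $\Om\ot1$. By \ref{principle} these maps are equal, and so
\begin{equation}\label{agree}
j'R(\xi)=j'\beta^w(\xi)\qquad(j\in J,\ \xi\in\Om\ot\Om).
\end{equation}

\para Let $\phi$ be a product of elements of $A$, $M_0$, $M_1$ and $M_2$, with $i$ factors in $M_2$, and put $v(\phi)=\alpha^i$. Then, for all $a\in A$,
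\begin{equation}\label{formula}
R(a\ot\phi)=\beta^w(a\ot\phi)+\phi\ot\bigl(v(\phi)^{-1}a-a\bigr).
\end{equation}
This is clear in degree zero. For $\phi=m\psi$, equations \eqref{Ram} and \eqref{betaone} give
\begin{align*}
R(a\ot\phi)&=m'R\bigl(v(m)^{-1}a\ot\psi\bigr)-(\iota m)'R\bigl(f(da)\ot\psi\bigr),\\
\beta^w(a\ot\phi)&=m'\beta^w(a\ot\psi)-(\iota m)'\beta^w\bigl(f(da)\ot\psi\bigr).
\end{align*}
The last terms agree by \eqref{agree}, so \eqref{formula} follows by induction if $v(m)=1$. It also follows if $m\in M_2$, because then $m'\beta^w(c\ot\psi)=m\psi\ot c$ for all $c$, by \eqref{triang} and $KJ=0$.

By \ref{B}, formula \eqref{formula} shows that $f$ and $g$ determine $R$. It also shows that $\phi\mapsto\phi\ot v(\phi)^{-1}a$ extends to a linear map, so that $v$ is a grading, by Dedekind's lemma. The products $\phi$ span $\Om$ and are homogeneous for both $v$ and $w$. With $u=wv^{-1}$, we obtain the grading required in (S2).

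\para It remains to check the condition on $d$ in (S2). It holds on $A$, so by the Leibniz rule we need only consider an element $m$ of some $M_i$. Put $t=v(m)$, and let $(dm)_r$ be the component of $dm$ with $v=r$. Modulo the differential left ideal $\Om\ot\Om^{\geq1}$ we have $a''\phi'\equiv\phi\ot v(\phi)^{-1}a$, by \eqref{formula} and \eqref{triang}. Hence
\[
da''m'=d(a''m')-a''dm'\equiv\sum_r(dm)_r\ot(t^{-1}a-r^{-1}a).
\]
The relation $da''c''m'=(\alpha c)''da''m'$ now reads
\[
\sum_r(dm)_r\ot(t^{-1}a-r^{-1}a)(t^{-1}c-r^{-1}\alpha c)=0,
\]
so $(dm)_r=0$ unless $r\in\{t,\alpha t\}$. The component in $\Om^2\ot A$ of $R(da\ot m)$, which is also that of $R(f(da)\ot m)$, is therefore $(dm)_{\alpha t}\ot t^{-1}(a-\alpha^{-1}a)$. By conservation of weight, $(dm)_{\alpha t}$ has $w$-weight $\alpha\,w(m)$. Together with \ref{weight}, this shows that $d$ multiplies $(w,v)$ by $(1,1)$, $(\alpha,1)$ or $(\alpha,\alpha)$. That is the condition in (S2), and Proposition \ref{key} is proved.\qed

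%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence}

\para\label{untwisted} Fix a splitting $\Sigma$. We show first that $\beta^u$ is a braiding.

For every weighted complex $V$, the map $\beta_V:V\ot\Om_u\to\Om_u\ot V$ preserves weights. By \eqref{hex}, it suffices to check this on \eqref{betaone}. The second term there vanishes on $M_0\oplus M_2$, and has the right weight for $m\in M_1$. The first term has the right weight by (S3) if $\alpha^2\ne\alpha$. If $\alpha^2=\alpha$, then either $s=1$, or $s=\alpha$ and all the total weights involved equal $\alpha$. We may thus apply naturality to the morphism $\beta_V$ itself, and by \eqref{hex} we obtain
\begin{equation}\label{mixed}
\beta^u_{12}(\beta_V)_{23}(\beta_V)_{12}=(\beta_V)_{23}(\beta_V)_{12}\,\beta^u_{23}.
\end{equation}
For $V=\Om_u$ this is \eqref{YB}.

The first equation of \eqref{axioms} is part of \eqref{hex}. The second equation and the condition on $1\ot\Om$ express naturality with respect to the product and the unit of $\Om_u$. Finally, $\w b=u(\w)(b)\,\w$ for homogeneous $\w$, because $JK=0$. So $\mu\beta^u$ is a right $A$-linear map of complexes. It agrees with $\mu$ on $\Om\ot1$, and hence everywhere by \ref{principle}.

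\para If $M_2=0$, then $R_\Sigma=\beta^u$. Suppose now that $M_2\neq0$. Then $\alpha$ is bijective and preserves each $M_i$. The map $\Phi$ fixes $A\ot A$, $1\ot\Om$ and $\Om\ot1$ pointwise.

We have $\mu\Phi=\mu$. Indeed, write $\Phi(\w\ot\phi)=\sum\w_i\ot\phi_i$ with $v(\w_i)=t_i$, so that $\Phi(\w\ot\phi b)=\sum\w_i\ot\phi_i\,t_i(b)$. If $t_i\neq1$, then $\w_i\phi_i$ lies in the ideal generated by $M_2$, and is killed on the right by $t_i(b)-b\in J$. Hence $\mu\Phi$ is right $A$-linear, and \ref{principle} applies again.

Put $X=\Phi_{13}\Phi_{23}$ and $Y=\Phi_{13}\Phi_{12}$. We claim that
\begin{equation}\label{twist}
\begin{gathered}
\mu_{12}X=\Phi\mu_{12},\qquad \mu_{23}Y=\Phi\mu_{23},\qquad \Phi_{12}\Phi_{23}=\Phi_{23}\Phi_{12},\\
X\beta^u_{12}=\beta^u_{12}X,\qquad Y\beta^u_{23}=\beta^u_{23}Y .
\end{gathered}
\end{equation}
Up to a permutation of the factors, $X$ is $\beta_V$ for $V=\Om_v\ot\Om_v$. The two identities for $X$ follow by naturality, since $\mu$ and $\beta^u$ preserve the weight $v$; for $\beta^u$ this is seen from \eqref{betaone}, \eqref{hex} and (S2). Up to a permutation, $Y$ is $\beta^v_{23}\beta^v_{12}$, and the two identities for $Y$ are \eqref{hex} and \eqref{mixed}. Lastly, let $\Om_{\rm tr}$ be $\Om$ with all weights equal to $1$. Up to a permutation, $\Phi_{23}$ is $\beta_V$ for $V=\Om_{\rm tr}\ot\Om_v$. By \eqref{betaone} and \eqref{hex}, $\Phi$ is an endomorphism of this weighted complex, and naturality gives the remaining identity.

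By \eqref{twist}, the bijection $G=X\Phi_{12}=Y\Phi_{23}$ satisfies
\[
G\,(R_\Sigma)_{12}=\beta^u_{12}G,\qquad G\,(R_\Sigma)_{23}=\beta^u_{23}G,\qquad
\mu_{12}G=\Phi\mu_{12},\qquad\mu_{23}G=\Phi\mu_{23}.
\]
Equations \eqref{axioms} and \eqref{YB} therefore pass from $\beta^u$ to $R_\Sigma=\Phi^{-1}\beta^u\Phi$. So $R_\Sigma$ is a braiding.

\para\label{end} Let $f$ and $g$ be the projections of $M$ onto $M_1\oplus M_2$ and $M_2$. We have $g(dJ)=0$, trivially if $g=0$, and by \eqref{homot} and (S3) otherwise. So \eqref{betaone} shows that $\Phi$ fixes $J\ot M$ pointwise, and that, for homogeneous $m\in M$,
\[
a\ot m\ \overset{\Phi}{\longmapsto}\ a\ot m-g(da)\ot\iota m
\ \overset{\beta^u}{\longmapsto}\ m\ot a-\iota m\ot f(da)
\ \overset{\Phi^{-1}}{\longmapsto}\ m\ot v(m)^{-1}a-\iota m\ot f(da).
\]
Comparing with \eqref{Ram}, we see that $R_\Sigma$ is positive, with idempotents $f$ and $g$. By Proposition \ref{key}, the map $\Sigma\mapsto R_\Sigma$ is a bijection onto the positive braidings.

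If $\alpha$ is not bijective, every braiding is positive by Lemma \ref{bijective}. If $\alpha$ is bijective, so is every $R_\Sigma$. Applying this to $\alpha^{-1}$ and taking mirror images, we see that the negative braidings are bijective too. By \ref{mirror}, they are exactly the inverses of the positive ones. This completes the proof of Theorem~\ref{main}.\qed

\para\label{rigid} \textbf{Isolated fixed points.} Under the hypotheses of Theorem \ref{main}, call $(A,\alpha)$ \emph{rigid} if its only splitting is the trivial one. This means that $R_\alpha$ is its only braiding, up to inversion.

Suppose that $A$ is smooth and $\dim_kA/J<\infty$. Let $I$ and $I_\alpha$ be the kernels of the maps $A\ot A\to A$ sending $a\ot b$ to $ab$ and to $a\,\alpha(b)$. Then $M=I/II_\alpha$ (compare \cite[\S2]{LSQ}), so
\[
K=(I\cap I_\alpha)/II_\alpha=\operatorname{Tor}_1^{A\ot A}\bigl((A\ot A)/I,(A\ot A)/I_\alpha\bigr).
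\]
Near a fixed point, $I$ is generated by a regular sequence of length $\dim A$. Its image modulo $I_\alpha$ generates $J$, so it is a system of parameters of a regular local ring, and is again a regular sequence. Thus $K=0$. The pair is rigid, and by Theorem \ref{main}(iii) the Yang--Baxter equation follows from the other axioms.

For arbitrary $A$, suppose that $\alpha^2\neq\alpha$. By \eqref{homot} and (S3), the projection $\pi$ onto $M_0\oplus M_2$ given by a splitting kills $JM$ and $dJ$. It therefore factors through $M/(JM+A\,dJ)$, the ordinary module of K\"ahler differentials of $A/J$. So $(A,\alpha)$ is rigid whenever the fixed scheme is unramified over $k$, however singular $A$ may be.

\para \textbf{Linear transformations.} Let $A$ be the symmetric algebra of a finite-dimensional space $E$, and let $\alpha\neq1$ be induced by a linear map of $E$. Then \emph{$(A,\alpha)$ is rigid if and only if $\alpha$ has no Jordan block of size one for the eigenvalue~$1$.}

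Put $E_0=\Ker(\delta|_E)$. The condition means that $E_0\subset\delta E$. Independent linear forms make a regular sequence, so \eqref{sym} gives $K=A\,dE_0$. Assume that $E_0\subset\delta E$. If $\alpha^2=\alpha$, then $E_0=0$ and $K=0$. Otherwise $K\subset A\,dJ$, so the projection $\pi$ of \ref{rigid} kills its own image, and $\pi=0$.

If $E_0\not\subset\delta E$, then $A=A_1[t]$, where $A_1$ is the symmetric algebra of an $\alpha$-stable hyperplane and $\alpha t=t$. By \eqref{anti} and the universal property, $\Om$ is the quotient of $\Om^\bullet_\alpha A_1\ot\Om^\bullet_1k[t]$ by the differential ideal generated by the elements $\delta a\;dt$, for $a\in A_1$. This ideal is bihomogeneous. Hence $M_1=A\,dA_1$ and $M_0=A\,dt\neq0$ form a nontrivial splitting. If $\alpha$ is bijective, we may also take $M_2=A\,dt$ instead.

For example, let $A=k[x,t]$, with $\alpha x=qx$, $\alpha t=t$ and $q\neq0,1$. Here $K=k[t]\,dt$ is indecomposable, and $dx\in dJ$ lies in $M_1$ for every splitting. So there are exactly three splittings, and six braidings. The positive ones are distinguished by the following values.
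\[
\begin{array}{l|l|l}
 & R(dt\ot x) & R(dx\ot t)\\ \hline
dt\in M_1 & qx\ot dt & t\ot dx\\
dt\in M_0 & x\ot dt & t\ot dx\\
dt\in M_2 & qx\ot dt & t\ot dx+(1-q^{-1})\,dt\ot x
\end{array}
\]
The first of them is $R_\alpha$.

\para \textbf{The two hypotheses are needed.} Let $A=k[x]\times k[x]$, with $\alpha x=x+1$ on each factor. Then $K=0$, so there is only the trivial splitting, and $\Om$ is the product of two copies of $\Om^\bullet_\alpha k[x]$. Take $R_\alpha$ on the first copy, $R_\alpha^{-1}$ on the second, and $\tau$ between different copies. This is a braiding different from $R_\alpha^{\pm1}$.

Next let $\alpha=1$ and $A=k[x,y]$, in characteristic different from $2$. Then $\Om$ is the de Rham algebra and every $R_\Sigma$ equals $\tau$. Let $i$ and $L$ be the contraction and the Lie derivative along $\partial/\partial x$. On the graded commutative algebra $\Om\ot\Om$, consider the operator
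\[
r=(dy\ot1-1\ot dy)\,(i\ot L-L\ot i).
\]
It commutes with $d$, vanishes on $A\ot A$ and is a derivation in each variable. The operators $r_{12}$, $r_{13}$ and $r_{23}$ commute, and $\mu r=0$. Moreover $\mu_{23}r_{13}r_{12}=0=\mu_{12}r_{13}r_{23}$, because $dy\ot1-1\ot dy$ has square zero. So $\tau(1+cr)$ is a braiding for every $c\in k$, and these braidings are distinct since $r(dx\ot x)\neq0$. We do not classify the braidings for $\alpha=1$, nor for algebras with zero divisors.

\end{document}
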